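\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{mtheorem}{Main Theorem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\id}{\mathrm{id}}

\title[Galvin ultrafilters under the Ultrapower Axiom]{A Short Proof of the Characterization of Galvin Ultrafilters under the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou and Goldberg proved that if the Ultrapower Axiom holds and all irreducible ultrafilters are Dodd sound, then the $\kappa$-complete Galvin ultrafilters over $\kappa$ are exactly the iterated sums of $p$-points. We give a short proof of this theorem and of its extension to $\sigma$-complete ultrafilters over regular cardinals. One lemma about first differences of sets replaces the diamond-like principles and the supercompactness theory of irreducible ultrafilters used in the original argument. The Ultrapower Axiom is needed only to factor an ultrafilter into irreducibles.
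\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the question of which $\sigma$-complete ultrafilters have the following property.

\begin{definition}
For an ultrafilter $U$ and cardinals $\kappa\leq\theta$, the statement $\Gal(U,\kappa,\theta)$ says that whenever $A_t\in U$ for all $t<\theta$, some $I\in[\theta]^\kappa$ satisfies $\bigcap_{t\in I}A_t\in U$. A uniform ultrafilter $U$ over $\kappa$ has the \emph{Galvin property} if $\Gal(U,\kappa,2^\kappa)$ holds.
\end{definition}

For a $\kappa$-complete ultrafilter over $\kappa$, this amounts to not being of maximal Tukey type \cite{BD}. Normal ultrafilters have the property by a theorem of Galvin \cite{BHM}, which Benhamou \cite{Sat} extended to $n$-fold sums of $p$-points (Definition \ref{def:sums}). Benhamou and Goldberg \cite[Main Theorems 1.1 and 1.3]{BG} obtained a converse from the Ultrapower Axiom (UA) together with a soundness hypothesis, both of which hold in the known canonical inner models.\footnote{Statement numbers for \cite{BG} refer to the arXiv version. Dodd soundness is not invariant under Rudin-Keisler equivalence, so we read the soundness hypothesis in its weaker sense: every irreducible ultrafilter is equivalent to a Dodd sound one.}

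\begin{mtheorem}[Benhamou--Goldberg]\label{main:UA}
Suppose that UA holds and that all irreducible ultrafilters are Dodd sound. Let $U$ be a uniform $\sigma$-complete ultrafilter over a regular cardinal $\kappa$.
\begin{enumerate}
\item If $U$ is $\kappa$-complete, then $U$ has the Galvin property if and only if, for some $n$, it is Rudin-Keisler equivalent to an $n$-fold sum of $\kappa$-complete $p$-points over $\kappa$.
\item In general, $U$ has the Galvin property if and only if it is Rudin-Keisler equivalent to a $D$-sum of such $n$-fold sums, for some $n$ and some $\sigma$-complete ultrafilter $D$ over a cardinal below $\kappa$.
\end{enumerate}
\end{mtheorem}

Our purpose is to give a simpler proof. The only consequence of UA that we use is Goldberg's factorization theorem, \cite[\S7]{RF} or \cite[\S5.3]{UA}, which also underlies \cite{BG}.

\begin{theorem}[Goldberg; UA]\label{thm:factor}
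For every $\sigma$-complete ultrafilter $U$ there is a finite iteration
\[
V=N_0\xrightarrow{k_0}N_1\xrightarrow{k_1}\cdots\xrightarrow{k_{r-1}}N_r=M_U
\]
with composition $j_U$, in which $k_s$ is the ultrapower embedding of $N_s$ by some $F_s\in N_s$ that is an irreducible ultrafilter in $N_s$.
\end{theorem}

The rest of the argument takes place in ZFC.

\begin{mtheorem}[ZFC]\label{main:ZFC}
Let $U$ be a uniform $\sigma$-complete ultrafilter over a regular cardinal $\kappa$. Suppose that $j_U$ is the composition of a finite iteration as above in which each $F_s$ is Dodd sound in $N_s$, but not necessarily irreducible. Then conclusions \textup{(1)} and \textup{(2)} of Main Theorem \ref{main:UA} hold for $U$.
\end{mtheorem}

The proof in \cite{BG} takes a maximal sum of $p$-points below $U$ in the Rudin-Frol\'ik order and studies the next irreducible factor. Depending on the size and completeness of that factor, one of three different arguments produces a diamond-like principle. The principle is then transferred to $U$ by preservation lemmas, and it refutes the Galvin property. Two of the three arguments invoke the theorems on the supercompactness of irreducible ultrafilters \cite[Theorems 8.2.22 and 8.2.23]{UA}. The $\sigma$-complete case is deduced afterwards from a further decomposition \cite[Lemma 8.2.24]{UA}.

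We show instead that if $U$ has the Galvin property, then all the factors satisfy the same inequality: for some $f\colon\kappa\to\kappa$ in $V$,
\[
[\id]_{F_s}\leq (k_s\circ\cdots\circ k_0)(f)\big(\crit(k_s)\big).
\]
The reason is that the first difference of two sets in the range of an elementary embedding is in the range, while the critical point is not. Given the inequality, an elementary induction rearranges the factors into $p$-points. No diamond principles, derived extenders or supercompactness results are needed, and all regular $\kappa$ and all degrees of completeness are treated together.

Several ingredients come from earlier work. The sets to which we apply the Galvin property in Lemma \ref{lem:key} are those of \cite[Lemma 3.5]{BG}. There, and later in \cite{BW}, they are used in a counting argument; what is new here is the use of first differences and the resulting inequality. Reading the Galvin property inside the ultrapower is the theme of \cite{Coh}. The two rearrangements in Lemma \ref{lem:insert} both occur in the proof of \cite[Theorem 6.3]{BG}, where the second is credited to \cite{Sat}. The direction from sums to the Galvin property is due to \cite{Sat} and \cite[Theorem 2.10]{BG}, and our proof of it is Galvin's argument carried out along the iteration. All of these steps are proved in full below.

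The paper is arranged as follows:
\begin{itemize}
\item In \S2, we describe sums of $p$-points by their embeddings and show that they have the Galvin property.
\item In \S3, we prove the inequality.
\item In \S4, we rearrange the factors and deduce Main Theorems \ref{main:UA} and~\ref{main:ZFC}.
\item In \S5, we state a question left open by the proof.
\end{itemize}

\subsection{Notation}
Throughout, $\kappa$ is a regular uncountable cardinal. Every ultrafilter is $\sigma$-complete in the model where it is considered. We write $j_U\colon V\to M_U$ for the ultrapower embedding, with $M_U$ transitive. An \emph{ultrafilter of $N$} is an element $F$ of $N$ which is an ultrafilter there, and $j^N_F$ is its ultrapower embedding computed in $N$. The pointwise image of $X$ under $f$ is $f''X$, and $X\triangle Y$ is the symmetric difference. \emph{Increasing} always means strictly increasing.

\section{Preliminaries}
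We write $W\leq_{RK}U$ if $W=\{A\mid\pi^{-1}[A]\in U\}$ for some map $\pi$ between the underlying sets, and $W\equiv_{RK}U$ if also $U\leq_{RK}W$. The Rudin-Frol\'ik order is given by $W\leq_{RF}U$ if $j_U=j^{M_W}_F\circ j_W$ for an ultrafilter $F$ of $M_W$. UA states that this order is directed. A nonprincipal $U$ is \emph{irreducible} if each $W\leq_{RF}U$ is principal or equivalent to $U$. These last three notions enter only through Theorem \ref{thm:factor}.

\begin{definition}\label{def:sums}\leavevmode
\begin{enumerate}
\item An ultrafilter $F$ over an ordinal $\eta$ is \emph{Dodd sound} if the map $Z\mapsto j_F(Z)\cap[\id]_F$, defined for $Z\subseteq\eta$, is an element of $M_F$.
\item A \emph{$p$-point over $\nu$} is a nonprincipal $\nu$-complete ultrafilter $P$ over $\nu$ such that for any sets $A_\xi\in P$ ($\xi<\nu$), some $A\in P$ has $A\setminus A_\xi$ bounded in $\nu$ for every $\xi$.
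\item If $D$ is an ultrafilter over $X$ and $W_x$ is an ultrafilter over $Y_x$ for $x\in X$, the \emph{$D$-sum} $\sum_DW_x$ consists of the sets $A\subseteq\bigcup_x\{x\}\times Y_x$ such that $\{y\mid(x,y)\in A\}\in W_x$ for $D$-almost all $x$.
\item A \emph{$1$-fold sum of $p$-points over $\kappa$} is a $p$-point over $\kappa$. An \emph{$(n+1)$-fold sum} is an ultrafilter equivalent to a $P$-sum of $n$-fold sums, where $P$ is a $p$-point over $\kappa$.
\end{enumerate}
\end{definition}

We use the following textbook facts, all provable in ZFC (see \cite{UA}).

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item The ultrapower embedding of $\sum_DW_x$ is $j^{M_D}_F\circ j_D$, where $F=[x\mapsto W_x]_D$. So if $D$ is over $X$ and $F$ is an ultrafilter of $M_D$ over a subset of $j_D(Y)$, then $j^{M_D}_F\circ j_D$ is the embedding of an ultrafilter over $X\times Y$.
\item If $j_U=e\circ j_W$ for an elementary $e\colon M_W\to M_U$, then $W\leq_{RK}U$. Also, $U\equiv_{RK}W$ if and only if $j_U=j_W$.
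\item If $P$ is a $\nu$-complete ultrafilter over $\nu$, then $M_P$ is closed under $\nu$-sequences.
\end{enumerate}
\end{fact}

The next description of $p$-points is classical; see Kanamori \cite{Kan}.

\begin{proposition}\label{prop:ppoint}
For a nonprincipal $\nu$-complete ultrafilter $P$ over $\nu$, the following are equivalent:
\begin{enumerate}
\item $P$ is a $p$-point.
\item $[\id]_P\leq j_P(g)(\nu)$ for some $g\colon\nu\to\nu$.
\item The ordinals $j_P(g)(\nu)$, for $g\colon\nu\to\nu$, are cofinal in $j_P(\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $[\pi]_P=\nu$. Assuming (1), take $A\in P$ meeting each set $\{\alpha\mid\pi(\alpha)\leq\xi\}$, $\xi<\nu$, in a bounded set, and let $g(\xi)$ be a bound. Then $\alpha\leq g(\pi(\alpha))$ for almost all $\alpha$, which is (2).

Assuming (2), and given $A_\xi\in P$ for $\xi<\nu$, the set
\[
A=\{\alpha\mid \alpha\leq g(\pi(\alpha))\text{ and }\alpha\in A_\xi\text{ for all }\xi<\pi(\alpha)\}
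\]
is in $P$, and $A\setminus A_\xi$ is bounded by $\sup g''(\xi+1)$. This gives (1). Moreover, for any $u\colon\nu\to\nu$ we have $[u]_P\leq j_P(g')(\nu)$, where $g'(\xi)=\sup u''(g(\xi)+1)$. This gives (3), which clearly implies (2).
\end{proof}

\begin{definition}\label{def:iteration}
A \emph{$p$-point iteration of length $n$} is an embedding that can be written as a composition
\[
V\xrightarrow{j_D}M_0\xrightarrow{p_0}M_1\xrightarrow{p_1}\cdots\xrightarrow{p_{n-1}}M_n.
\]
Here $D$ is an ultrafilter, possibly principal, over a cardinal below $\kappa$, and $p_m$ is the ultrapower embedding of $M_m$ by a $p$-point of $M_m$ over $\kappa_m$, the image of $\kappa$ in $M_m$. We allow $n=0$.
\end{definition}

Let $n\geq1$. By Fact \ref{fact}(1),(2), \L o\'s's theorem and induction on $n$, the embedding $j_U$ has this form if and only if $U$ is equivalent to a $D$-sum of $n$-fold sums of $p$-points over $\kappa$. We therefore work with embeddings from now on, beginning with the direction that needs no soundness.

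\begin{theorem}\label{thm:sumsGalvin}
If $U$ is a uniform ultrafilter over $\kappa$ and $j_U$ is a $p$-point iteration, then $\Gal(U,\kappa,\kappa^+)$ holds. In particular, $U$ has the Galvin property.
\end{theorem}

\begin{proof}
In the notation of Definition \ref{def:iteration}, let $j_m\colon V\to M_m$ and $j_{m,n}\colon M_m\to M_n$ be the partial compositions, and set $\kappa_{-1}=0$. As $U$ is uniform, it is not equivalent to $D$, so $n\geq1$. Thus $j_D(\kappa)$ is measurable in $M_0$, and $\kappa$ is inaccessible. By Fact \ref{fact}(1), each $j_m$ is the embedding of an ultrafilter over $\kappa$. Let $b_m<\kappa_m$ be the point represented by the identity.

We first find an increasing $g\colon\kappa\to\kappa$ such that
\begin{equation}\label{eq:g}
b_m<j_m(g)(\kappa_{m-1})\qquad\text{for all }m\leq n.
\end{equation}
It suffices to find a function for each $m$ and take an increasing common upper bound. For $m=0$ a constant function works, since $j_D''\kappa$ is cofinal in $\kappa_0$. For $m+1$, Proposition \ref{prop:ppoint}(3) gives $u\colon\kappa_m\to\kappa_m$ in $M_m$ with $b_{m+1}<p_m(u)(\kappa_m)$. Write $u=j_m(\langle u_\alpha\rangle_{\alpha<\kappa})(b_m)$ with $u_\alpha\colon\kappa\to\kappa$, and let $g(\xi)=\sup_{\alpha<\xi}u_\alpha(\xi)$. Then $j_m(g)$ dominates $u$ above $b_m$. Applying $p_m$, which fixes $b_m$, gives $j_{m+1}(g)(\kappa_m)\geq p_m(u)(\kappa_m)>b_{m+1}$.

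Since $j_{m,n}$ is definable over $M_m$, the set
\[
U_m=\{X\in M_m\mid X\subseteq\kappa_m\text{ and }[\id]_U\in j_{m,n}(X)\}
\]
is in $M_m$. Write $U_m=j_m(\langle U_{m,\alpha}\rangle_{\alpha<\kappa})(b_m)$. For $A,B\subseteq\kappa$ and $\beta<\kappa$, let $A\sim_\beta B$ mean that $A\in U_{m,\alpha}\Leftrightarrow B\in U_{m,\alpha}$ for all $m\leq n$ and $\alpha<\beta$. This relation has fewer than $\kappa$ classes.

Now let $A_t\in U$ for $t<\kappa^+$. Each $\sim_\beta$ partitions the indices into fewer than $\kappa$ cells. The cells of size at most $\kappa$, for all $\beta$ together, cover at most $\kappa$ indices. Fix an index $t^*$ outside them. We can then recursively choose distinct $t_\xi$, for $\xi<\kappa$, so that $B_\xi:=A_{t_\xi}\sim_{g(\xi)}A_{t^*}$.

To see that $\bigcap_{\xi<\kappa}B_\xi\in U$, we check that $[\id]_U\in j_U(\vec B)_\xi$ for every $\xi<\kappa_n$. Take $m$ with $\kappa_{m-1}\leq\xi<\kappa_m$. By \eqref{eq:g}, $b_m<j_m(g)(\xi)$, so elementarity gives
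\[
j_m(\vec B)_\xi\in U_m\iff j_m(A_{t^*})\in U_m.
\]
The right side holds because $A_{t^*}\in U$. Since $j_{m,n}(\xi)=\xi$, the left side says that $[\id]_U\in j_U(\vec B)_\xi$.
\end{proof}

\section{First differences and the Galvin property}
We give a name to the inequality from the introduction.

\begin{definition}
Let $i\colon V\to N$ be an ultrapower embedding, let $F$ be a nonprincipal ultrafilter of $N$ over an ordinal, and put $k=j^N_F$ and $\mu=\crit(k)$. We call $F$ \emph{narrow over $i$} if $\mu\leq i(\kappa)$ and there is an increasing $f\colon\kappa\to\kappa$ such that
\[
[\id]_F\leq k(i(f))(\mu).
\]
\end{definition}

The right side is defined because $\mu<k(\mu)\leq k(i(\kappa))$. It will be important that the bounding function comes from $V$ and not merely from $N$.

\begin{lemma}\label{lem:key}
Let $i\colon V\to N$ be an ultrapower embedding and $F$ a nonprincipal Dodd sound ultrafilter of $N$. Suppose that $j^N_F\circ i=j_W$ for an ultrafilter $W$ over $\kappa$ satisfying $\Gal(W,\kappa,2^\kappa)$. Then $F$ is narrow over $i$.
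\end{lemma}

\begin{proof}
Write $k=j^N_F\colon N\to M$, $j=k\circ i$, $\mu=\crit(k)$ and $a=[\id]_F$. If $\mu>i(\kappa)$, then $k$ fixes $[\id]_W<j(\kappa)=i(\kappa)$. Then every element $j(u)([\id]_W)$ of $M$ is in $\ran(k)$, although $\mu$ is not. Hence $\mu\leq i(\kappa)$, and so $\mu<j(\kappa)$. Observe that
\begin{equation}\label{eq:range}
j(e)(\mu)\notin\ran(k)\quad\text{for every one-to-one function $e$ with domain $\kappa$}.
\end{equation}
Otherwise $\mu$, being definable from $j(e)$ and $j(e)(\mu)$, would be in $\ran(k)$.

Let $\eta$ be the underlying ordinal of $F$. By Dodd soundness,
\[
\mathcal A=\{k(Z)\cap a\mid Z\in N,\ Z\subseteq\eta\}
\]
is an element of $M$. For each $X\subseteq\kappa$ it contains $j(X)\cap a=k(i(X)\cap\eta)\cap a$. Thus, writing $\mathcal A=[\alpha\mapsto\mathcal A_\alpha]_W$ and $a=[\alpha\mapsto a_\alpha]_W$, we have
\[
B_X=\{\alpha<\kappa\mid X\cap a_\alpha\in\mathcal A_\alpha\}\in W.
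\]
By $\Gal(W,\kappa,2^\kappa)$, there is a family $I$ of exactly $\kappa$ subsets of $\kappa$ such that $\bigcap_{X\in I}B_X\in W$. By \L o\'s's theorem, $Y\cap a\in\mathcal A$ for all $Y\in j(I)$. That is,
\begin{equation}\label{eq:agree}
\text{every $Y\in j(I)$ agrees below $a$ with a set of ordinals in $\ran(k)$.}
\end{equation}
Consider the set of first differences
\[
S=\{\min(X\triangle X')\mid X,X'\in I,\ X\neq X'\}.
\]

Suppose that $S$ is unbounded in $\kappa$, as it must be if $\kappa$ is inaccessible. Let $f\colon\kappa\to S$ be its increasing enumeration. Then $j(f)(\mu)=\min(Y\triangle Y')$ for some distinct $Y,Y'\in j(I)$. By \eqref{eq:agree}, these agree below $a$ with some $k(Z)$ and $k(Z')$. If $j(f)(\mu)<a$, then
\[
j(f)(\mu)=\min\big(k(Z)\triangle k(Z')\big)=k\big(\min(Z\triangle Z')\big),
\]
contrary to \eqref{eq:range}. So $a\leq j(f)(\mu)$, as required.

Suppose instead that $S\subseteq\gamma<\kappa$. The sets $X\cap\gamma$, for $X\in I$, are then distinct; let $e$ list them without repetition in length $\kappa$. We have $j(e)(\mu)=Y\cap j(\gamma)$ for some $Y\in j(I)$. If $j(\gamma)\leq a$, then by \eqref{eq:agree} this set has the form $k(Z)\cap j(\gamma)=k(Z\cap i(\gamma))$, contrary to \eqref{eq:range}. So $a<j(\gamma)$, and $f(\xi)=\gamma+\xi$ works.
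\end{proof}

\section{The characterization}
It remains to show that a narrow factor can always be fitted into a $p$-point iteration. Neither soundness nor the Galvin property is involved in this step.

\begin{lemma}\label{lem:insert}
If $i\colon V\to N$ is a $p$-point iteration and $F$ is narrow over $i$, then $j^N_F\circ i$ is a $p$-point iteration.
\end{lemma}

\begin{proof}
We use induction on the length $n$ of $i$. Let $k=j^N_F$, $\mu=\crit(k)$ and $a=[\id]_F$, and let $f$ witness narrowness. Put
\[
\delta=\sup i(f)''\mu.
\]
Since $i(f)$ is increasing and $\mu$ is a limit ordinal, $i(f)$ maps $\mu$ into $\delta$. So $k(i(f))$ maps $k(\mu)$ into $k(\delta)$, and $a\leq k(i(f))(\mu)<k(\delta)$. We may therefore take $F$ to be an ultrafilter over $\delta$, without changing $k$ or $a$.

If $\mu=i(\kappa)$, then $\delta=\mu$, and in $N$ the ultrafilter $F$ is a $p$-point over $i(\kappa)$ by Proposition \ref{prop:ppoint}(2). So $k\circ i$ is a $p$-point iteration of length $n+1$.

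Assume from now on that $\mu<i(\kappa)$. Then $\delta<i(\kappa)$, as $i(\kappa)$ is regular in $N$. If $n=0$, then $i=j_D$ with $D$ over some $\lambda<\kappa$, and so $\delta\leq i(\gamma)$ for some $\gamma<\kappa$. By Fact \ref{fact}(1), $k\circ i$ is the embedding of an ultrafilter over $\lambda\times\gamma$, hence a $p$-point iteration of length $0$.

If $n>0$, write $i=p\circ h$, where $h\colon V\to H$ is a $p$-point iteration of length $n-1$ and $p=j^H_P$ for a $p$-point $P$ of $H$ over $\nu=h(\kappa)$. We either move $F$ in front of $P$ or merge the two.

\smallskip
\noindent\underline{Case 1: $\mu\leq\nu$.}
Since $\crit(p)=\nu$, we have $i(f)\restriction\nu=h(f)$, and therefore $\delta\leq\nu$. By Fact \ref{fact}(3), $H$ and its inner model $N$ have the same subsets of $\delta$ and the same functions from $\delta$ into $N$. So $F$ is also an ultrafilter of $H$, the embedding $k'=j^H_F\colon H\to H'$ extends $k$, and the identity still represents $a$. As $\mu<k(\nu)$,
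\[
k'(h(f))(\mu)=k(i(f)\restriction\nu)(\mu)=k(i(f))(\mu)\geq a.
\]
Thus $F$ is narrow over $h$, and $k'\circ h$ is a $p$-point iteration by the induction hypothesis. By elementarity, $k'(j^H_P(x))=j^{H'}_{k'(P)}(k'(x))$ for all $x\in H$. Hence
\[
k\circ i=k'\circ j^H_P\circ h=j^{H'}_{k'(P)}\circ(k'\circ h).
\]
This is a $p$-point iteration, since $k'(P)$ is a $p$-point of $H'$ over $k'(h(\kappa))$.

\smallskip
\noindent\underline{Case 2: $\nu<\mu$.}
We have $\delta<i(\kappa)=p(\nu)$. By Fact \ref{fact}(1) in $H$, and since $|\nu\times\nu|=\nu$, there is an ultrafilter $Q$ of $H$ over $\nu$ with $j^H_Q=k\circ p$. This embedding has critical point $\nu$, so $Q$ is nonprincipal and $\nu$-complete in $H$.

By Proposition \ref{prop:ppoint}(3), the ordinals $p(g)(\nu)$, for $g\colon\nu\to\nu$ in $H$, are cofinal in $p(\nu)$. Since $p(\nu)$ is regular in $N$ and exceeds $\delta$, the set $k''p(\nu)$ is cofinal in $k(p(\nu))$. Finally $k(\nu)=\nu$, so the ordinals
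\[
k\big(p(g)(\nu)\big)=j^H_Q(g)(\nu)
\]
are cofinal in $j^H_Q(\nu)$. By Proposition \ref{prop:ppoint} again, $Q$ is a $p$-point of $H$. So $k\circ i=j^H_Q\circ h$ is a $p$-point iteration.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:ZFC}]
If $U$ is equivalent to a sum of either of the stated forms, then $j_U$ is a $p$-point iteration, and $U$ has the Galvin property by Theorem \ref{thm:sumsGalvin}.

Conversely, suppose that $U$ has the Galvin property. We may discard any principal $F_s$. Let $i_s=k_{s-1}\circ\cdots\circ k_0\colon V\to N_s$, with $i_0$ the identity. Fix $s<r$. By Fact \ref{fact}(1),(2), we have $i_{s+1}=j_W$ for some $W\leq_{RK}U$. Since $W$ concentrates on a set of size at most $\kappa$, we may take it to be over $\kappa$. Preimages commute with intersections, so $W$ inherits $\Gal(W,\kappa,2^\kappa)$ from $U$. By Lemma \ref{lem:key}, $F_s$ is narrow over $i_s$.

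Now $i_0$ is a $p$-point iteration of length $0$, so $r$ applications of Lemma \ref{lem:insert} show that $i_r=j_U$ is a $p$-point iteration. Say it has length $n$ and begins with $D$ over $\lambda<\kappa$. Since $U$ is uniform, $n\geq1$. Thus $U$ is equivalent to a $D$-sum of $n$-fold sums of $p$-points over $\kappa$, which proves (2).

If $U$ is $\kappa$-complete, then so is $D\leq_{RK}U$. As $\lambda<\kappa$, the ultrafilter $D$ is principal, and the $D$-sum is equivalent to one of its summands. This proves (1).
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:UA}]
Factor $j_U$ by Theorem \ref{thm:factor}. By elementarity, the soundness hypothesis holds in each $N_s$. We can therefore replace each $F_s$ by an equivalent Dodd sound ultrafilter of $N_s$, which leaves $k_s$ unchanged. Main Theorem \ref{main:ZFC} now applies.
\end{proof}

\section{Open problems}
By a result of Gitik reported in \cite[\S7]{BG}, the characterization is not provable in ZFC alone. In our proof, soundness is used once, to put the set $\mathcal A$ of Lemma \ref{lem:key} into the ultrapower. We do not know whether this use can be avoided.

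\begin{question}
Does the conclusion of Main Theorem \ref{main:UA} follow from UA alone?
\end{question}

A positive answer would follow if UA implied the soundness hypothesis, which is asked in \cite[Question 7.10]{BG}. By Lemma \ref{lem:insert}, it would be enough to show under UA that the irreducible factors of an ultrafilter with the Galvin property can be chosen narrow.

\end{document}
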